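\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\Nc}{\mathcal N}\newcommand{\Pc}{\mathcal P}\newcommand{\Cc}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divg}{div}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ad}{ad}
\newcommand{\step}{\smallskip\noindent$\bullet$\quad}

\begin{document}

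\title[Optimal decay for the damped Schr\"odinger equation]{Optimal local energy decay for the Schr\"odinger equation with a long-range damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the damped Schr\"odinger equation on $\R^d$, $d\ge3$, for a long-range perturbation of the flat metric and under the geometric control condition. If the absorption index is a symbol of order $-2$, the solution decays locally like $t^{-d/2}$, with the same weights as for the free equation and without loss of derivatives. If it is only a symbol of order $0$, the rate is $t^{-d/2+\e}$. Both statements are sharp. Geometric control can be replaced by a condition on quasimodes which is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$ and $\alpha\in[0,2]$. This paper deals with the large time behavior of the solutions of
\begin{equation}\label{eq}
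-i\partial_tu+Pu-ia(x)\jp D^\alpha a(x)u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^d$. Here $P$ is an asymptotically Euclidean Laplacian, $\jp D^\alpha=(1-\Delta)^{\alpha/2}$, and $a^2$ is the absorption index.

Let $\one_r$ be the indicator function of $\{|x|\le r\}$. The kernel of the free propagator gives, in operator norm on $L^2$,
\begin{equation}\label{free}
\|\one_{r_2}e^{it\Delta}\one_{r_1}\|\le C\Big(\frac{r_1r_2}t\Big)^{\frac d2}.
\end{equation}
It follows that $\jp x^{-\delta}e^{it\Delta}\jp x^{-\delta}$ is of size $t^{-d/2}$ when $\delta>\frac d2$. We want to know for which dampings these estimates survive.

In the self-adjoint case, the early results concern rapidly decaying potentials \cite{Ra} and obstacles \cite{Ts}. For a non-trapping long-range metric, the rate $t^{-d/2+\e}$ is due to Bouclet \cite{Bo} and to Bony and H\"afner \cite{BH}. Bouclet and Burq \cite{BB} removed the $\e$, for $\delta>[\frac d2]+2$. Royer \cite{Ro3} then found the leading term, for $\delta\ge\frac d2+2$.

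With a damping, trapped geodesics are allowed if they meet the damping region, see \cite{AK} for exterior domains. The closest work to ours is that of Khenissi and Royer \cite[Theorem 1.1]{KR}. For $\alpha<2$ and $a$ a symbol of order less than $-1$, they prove
\[
\|\jp x^{-\delta}u(t)\|\le Ct^{-\frac d2+\e}\|\jp x^\delta\jp D^su_0\|,\qquad\delta>\lceil d/2\rceil+\tfrac12 .
\]
In the presence of trapping they need $s=2$ if $\alpha=0$, and for small $\alpha>0$ the choice $s=0$ requires $\delta$ of size $2/\alpha$. For $d=3$, Oh, Pasqualotto and Tang \cite{OPT} obtain the pointwise rate $t^{-3/2}$ and a profile for operators with complex short-range lower order terms. They assume an integrated local energy estimate and additional conditions on the metric, and they allow a loss of derivatives. For the flat Laplacian we refer to \cite{Wa1,Aa} for short-range complex potentials, and to \cite{Wa2} for slowly decaying potentials under a coercivity condition.

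\medskip
Here is our setting. We denote by $S^m$ the set of smooth functions with $|\partial^\beta c(x)|\le C_\beta\jp x^{m-|\beta|}$ for all $\beta$. Let $G(x)$ be a real symmetric positive definite matrix with $G-I\in S^{-\rho}$ for some $\rho\in\,]0,1]$. Let $a\in S^0$ be real valued. We set
\begin{equation}\label{defH}
P=-\divg G\nabla,\qquad B=a\jp D^\alpha a,\qquad H=P-iB.
\end{equation}
The operator $H$, with domain $H^2$, is maximal dissipative and maximal accretive. The solution of \eqref{eq} is $e^{-itH}u_0$. The geometric control condition concerns the Hamiltonian flow of $p(x,\xi)=G(x)\xi\cdot\xi$:
\begin{equation}\label{GCC}
\text{every bounded trajectory in }p^{-1}(\{1\})\text{ meets }\{a\neq0\}.
\end{equation}
It holds in particular if there is no trapping. We only use the following consequence of \eqref{GCC} (see Proposition \ref{prop-Q}):
\begin{equation}\label{Q}
\begin{gathered}
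\text{if }v_n\in H^2\text{ is bounded in }L^2,\ \tau_n\to+\infty\text{ and }\|(H-\tau_n)v_n\|\to0,\\
\text{then }v_n\to0\text{ in }L^2_{\rm loc}.
\end{gathered}
\end{equation}

\begin{theorem}[Local energy decay]\label{th-main}
Assume \eqref{GCC}, or more generally \eqref{Q}.
\begin{enumerate}[(i)]
\item If $a\in S^{-1}$, there exists $C$ such that for all $t,r_1,r_2\ge1$
\[
\|\one_{r_2}e^{-itH}\one_{r_1}\|\le C\Big(\frac{r_1r_2}t\Big)^{\frac d2}.
\]
\item For any $a\in S^0$ and $\e>0$, the same estimate holds with $C_\e t^\e$ in place of $C$.
\end{enumerate}
Conversely, if $\|\one_re^{-itH}\one_r\|\to0$ as $t\to+\infty$ for every $r$, then \eqref{Q} holds.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{Q}. Let $\delta>0$, $\delta\ne\frac d2$. If $a\in S^{-1}$, then for $t\ge1$
\[
\|\jp x^{-\delta}e^{-itH}u_0\|\le Ct^{-\min(\delta,\frac d2)}\|\jp x^\delta u_0\|.
\]
For any $a\in S^0$ this holds with an additional factor $t^\e$.
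\end{corollary}

Compared with \cite{KR}, the factor $t^\e$ and the loss of derivatives have disappeared, the weight is that of the free equation, and the critical decay of $a$ is allowed, as well as $\alpha=2$. The rate of \cite{KR} remains valid without any decay of $a$. We assume no smallness, no lower bound and nothing on the way $a$ vanishes.

The next two results show that Theorem \ref{th-main} is sharp. We write $(f,g)=\int fg$.

\begin{theorem}[Large time profile]\label{th-profile}
Assume \eqref{Q} and $a\in S^{-1-\rho}$. There exists a solution $\phi$ of $H\phi=0$, with $\jp x^{\eta-\frac d2}(\phi-1)\in L^2$ for some $\eta>0$, such that for compactly supported $f,g\in L^2$
\[
(4\pi it)^{\frac d2}(e^{-itH}f,g)\xrightarrow[t\to+\infty]{}(f,\phi)(g,\phi).
\]
\end{theorem}

This is the analog in our setting of the profiles of \cite{Ro3,OPT}, without a rate of convergence. Since $\jp x^{-d/2}\phi\notin L^2$, it shows that for every short-range damping the rate $t^{-d/2}$ is attained and requires $\delta>\frac d2$.

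\begin{theorem}[Loss for a long-range damping]\label{th-loss}
Let $G=I$ and $\alpha=0$. Let $L,\Lambda:[1,+\infty[\,\to[1,+\infty[$ be non-decreasing, with $L(r)\le r$, $L(r)\to+\infty$ and $\ln\Lambda(r^3)=o(\ln L(r))$. There exists $a\ge0$ such that $|\partial^\beta a|\le C_\beta L(\jp x)\jp x^{-1-|\beta|}$ for all $\beta$ and
\[
\limsup_{t\to+\infty}\ \frac{t^{d/2}}{\Lambda(t)}\,\|\one_1e^{-itH}\one_1\|=+\infty.
\]
\end{theorem}

With $\Lambda=1$ we see that the assumption $a\in S^{-1}$ in (i) cannot be relaxed by any unbounded factor $L$. With $L(r)=r^\nu$ we see that $t^\e$ in (ii) cannot be replaced by any function $t^{o(1)}$, even for $a\in S^{-1+\nu}$ with $\nu>0$ small.

\begin{remark}
A Laplace--Beltrami operator has the form $-w^{-1}\divg wG\nabla$, with $w>0$ and $w-1\in S^{-\rho}$. It takes the form \eqref{defH} in the coordinates $y=x\big(d\int_0^1w(sx)s^{d-1}ds\big)^{1/d}$, since $dy=w\,dx$ and $y-x\in S^{1-\rho}$. It is therefore covered by our results. For $\alpha>0$, the operator $\jp D^\alpha$ is then understood in these coordinates, so that $B$ is symmetric.
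\end{remark}

The decay is deduced from estimates on the powers of $R(z)=(H-z)^{-1}$, for $z\in\C_+=\{\Im z>0\}$. We write $\la=|z|^{1/2}$ and $\tau=\Re z$. In the first estimate $T$ is a time scale, and $T\la$ is the distance covered in time $T$ at frequency $\la$.

\begin{theorem}[Intermediate and high frequency estimates]\label{th-high}
Assume \eqref{Q} and let $n\in\N$. There exist $k\in\N$ and $C$ such that for $z\in\C_+$ with $\la\ge1$ and $T\ge\max(1,\la^{-2})$
\begin{equation}\label{est-res}
\big\|\jp{x/(T\la)}^{-k}R(z)^n\jp{x/(T\la)}^{-k}\big\|\le CT^n.
\end{equation}
If $a\in S^{-1}$, this holds for all $z\in\C_+$.
\end{theorem}

\begin{theorem}[Low frequency estimates]\label{th-low}
Let $a\in S^0$ and $\e\in\,]0,\frac12[$. There exists $\e'>0$ with the following property. For each $n\in\N$ there exists $C$ such that if $t\ge1$, $\Im z=1/t$, $t^{-\frac12+\e}\le\la\le1$ and $r=t^{1-\e}\la$, then
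\[
\|\one_rR(z)^n\one_r\|\le Ct^{n(1-\e')}.
\]
\end{theorem}

Both proofs use Mourre's method \cite{Mo} in the multiple commutator form of Jensen, Mourre and Perry \cite{JMP}. The use of the dissipation to absorb errors in this method is due to Royer \cite{Ro1,Ro2}. The main difficulty is Theorem \ref{th-low}. At low frequency a long-range damping is a very large perturbation, and so are its commutators. A condition like $|\nabla a^2|\lesssim(a^2)^{1-\e}$, familiar for damped waves \cite{BuH}, is not available. We choose a conjugate operator which vanishes wherever $a$ or one of its derivatives is too large. The resulting errors are controlled by the dissipation, by means of two inequalities (Lemmas \ref{lem-G} and \ref{lem-S}). Measuring a potential through all its derivatives is an idea of Fefferman--Phong and Shen (see \cite{Sh}), and the proof of Lemma \ref{lem-G} is modeled on Kohn's bracket argument \cite{Ko}.

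Section \ref{sec-abs} contains general properties of $H$ and our version of the commutators method. Theorem \ref{th-high} is proved in Section \ref{sec-high}, and Theorem \ref{th-low} in Section \ref{sec-low}. We prove Theorem \ref{th-main} and its corollary in Section \ref{sec-decay}, and Theorems \ref{th-profile} and \ref{th-loss} in Section \ref{sec-opt}.

\section{General properties and the commutators method}\label{sec-abs}

In this section the constants are uniform for $a$ in a bounded subset of $S^0$. We denote by $\jp{\cdot,\cdot}$ the inner product of $L^2$. The operator $H$ is symmetric for the bilinear pairing $(\cdot,\cdot)$, so every estimate has a transposed version. For $\la>0$ we set
\[
\|u\|_\la^2=\|\nabla u\|^2+\|au\|^2+\la^2\|u\|^2,\qquad\|u\|_B=\jp{Bu,u}^{\frac12}=\|au\|_{H^{\alpha/2}},
\]
and $\|\cdot\|_\la^*$ is the dual norm on $H^{-1}$. By the Hardy inequality, $\|\nabla(cu)\|\lesssim\|\nabla u\|$ for $c\in S^0$. Hence $\|au\|\le\|u\|_B\lesssim\|u\|_\la$ and $\|Bu\|_\la^*\lesssim\|u\|_B$.

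Let $\Im z\ge0$, $|z|=\la^2$ and $g=(H-z)u$. The real and imaginary parts of $\jp{g,u}$ give
\begin{gather}
\|u\|_B^2+\Im z\,\|u\|^2\le\|g\|_\la^*\|u\|_\la,\label{en1}\\
\|u\|_\la\lesssim\|g\|_\la^*+\min\big(\la\|u\|,\|\nabla u\|\big).\label{en2}
\end{gather}
The bound with $\la\|u\|$ holds as soon as $|z|\lesssim\la^2$. We also have $\|R(-\la^2)g\|_\la\lesssim\|g\|_\la^*$ and
\begin{equation}\label{en3}
\|(P-\tau)u\|_\la^*\lesssim\|g\|_\la^*+\|u\|_B+(\Im z)^{\frac12}\|u\|.
\end{equation}

\begin{lemma}\label{lem-speed}
Let $k\in\N$. Let $\la>0$, $T\ge\la^{-2}$ and $r\ge\max(1,T\la)$. If $\Im\zeta\ge0$, $|\zeta|\le5\la^2$ and $\max(\Im\zeta,-\Re\zeta)\ge1/T$, then
\[
\|\jp{x/r}^kR(\zeta)f\|_\la\lesssim\sum_{|\beta|\le k}\|R(\zeta)(x/r)^\beta f\|_\la\lesssim T\la\|\jp{x/r}^kf\|.
\]
\end{lemma}

\begin{proof}
We have $\|R(\zeta)\|\le T$, so $\|R(\zeta)f\|_\la\lesssim T\la\|f\|$ by \eqref{en2}. The Hardy inequality and the bound $|\nabla\jp\xi^\alpha|\lesssim|\xi|$ give $\|[H,x_j]u\|\lesssim\|\nabla u\|$. The higher commutators with $x$ are bounded on $L^2$. Thus $u_\beta=(x/r)^\beta R(\zeta)f$ belongs to $H^1$ and, since $r\la\ge1$,
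\[
\|(H-\zeta)u_\beta-(x/r)^\beta f\|\lesssim r^{-1}\sum_{\gamma<\beta}\|u_\gamma\|_\la .
\]
As $T\la\le r$, we conclude by induction on $|\beta|$.
\end{proof}

We now fix $z\in\C_+$ and set
\[
P_1=[P,x\cdot\nabla]=-\divg(2G-x\cdot\nabla G)\nabla .
\]
Our Mourre inequality reads
\begin{equation}\label{mourre}
\forall u\in H^1,\qquad\jp{P_1u,u}\ge c_0\|u\|_\la^2-C_0\jp\la^4\big(\|(H-z)u\|_\la^*\big)^2,
\end{equation}
where $c_0>0$. Let $\theta,\sigma\in\,]0,1]$, and let $X$ be a smooth real vector field, equal to $\theta x$ outside a compact set. We set $Z=X\cdot\nabla+\frac12\divg X$, $\ad K=[K,Z]$ and
\[
\Nc(u)=\|u\|_B+\|(P-\tau)u\|_\la^*+\theta^{\frac12}\|u\|_\la .
\]
Notice that $\Nc(u)\lesssim\|u\|_\la$. We say that $X$ is \emph{admissible} if $\sigma^{j_0}\le\theta\le\sigma^2$ for some $j_0$ and if, for all $\gamma\in\N^d$ and $j\ge1$,
\begin{gather}
|\partial^\gamma X|\le C_\gamma(\theta\jp x)^{1-|\gamma|},\label{adm1}\\
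\big|\jp{(\ad^jH-\delta_{j1}\theta P_1)u,v}\big|\le C_j\sigma^j\Nc(u)\Nc(v).\label{adm2}
\end{gather}

\begin{theorem}\label{th-comm}
Assume \eqref{mourre} and let $X$ be admissible. Let $n\in\N$. There exist $\sigma_0>0$, $k$ and $C$, depending only on $n$, $j_0$ and the constants above, such that if $\sigma\jp\la\le\sigma_0$ then \eqref{est-res} holds with $T=1/(\theta\la^2)$.
\end{theorem}

\begin{proof}
Let $J=\max(n+1,j_0)$ and $H(s)=\sum_{j\le J}\frac{(-is)^j}{j!}\ad^jH$.

\step We first prove that for $s\in\,]0,1]$
\begin{equation}\label{Hs}
s\theta\|u\|_\la\lesssim\|(H(s)-z)u\|_\la^*.
\end{equation}
We may assume that $\|u\|_\la=1$ and $\gamma:=\|(H(s)-z)u\|_\la^*\le s\theta$. By \eqref{adm2} we have $\|(H-z)u\|_\la^*\lesssim\theta+\sigma\Nc(u)$. Let $\mathcal D^2=\|u\|_B^2+\Im z\|u\|^2$. For $\sigma_0$ small, \eqref{en3} gives $\Nc(u)\lesssim\mathcal D+\theta^{1/2}$. The imaginary part of $\jp{(H(s)-z)u,u}$ then yields
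\[
\mathcal D^2+s\theta\jp{P_1u,u}\le\gamma+Cs\sigma(\mathcal D^2+\theta).
\]
In particular $\mathcal D^2\lesssim\theta$, and hence $\|(H-z)u\|_\la^*\lesssim\sigma^2$. By \eqref{mourre} we obtain $\gamma\ge s\theta(c_0-C\sigma_0^4-C\sigma_0)$, which proves \eqref{Hs}.

\step The operator $H(s)$ is symmetric for $(\cdot,\cdot)$. So $H(s)-z:H^1\to H^{-1}$ has an inverse $R_s$ for all $s\in[0,1]$, and $\|R_s\|\lesssim T/s$ on $L^2$. The group generated by $Z$ preserves the Schwartz space and $H^1$, and the commutators $\ad^jH$ are bounded from $H^1$ to $H^{-1}$. Therefore $[Z,R_s]=R_s[H(s),Z]R_s$. We have
\[
H'(s)=-i[H(s),Z]+i\tfrac{(-is)^J}{J!}\ad^{J+1}H .
\]
Since $\sigma^{J+1}\le\theta$, \eqref{adm2} and \eqref{Hs} give $\partial_sR_s=i[Z,R_s]+O(s^{J-2}T)$ on $L^2$.

For Schwartz functions $f$ and $g$ we set $f_s=\sum_{j\le J}\frac{(isZ)^j}{j!}f$, and we define $g_s$ similarly. Then $\partial_sf_s=iZf_s-\frac{s^J}{J!}(iZ)^{J+1}f$. Since $Z$ is antisymmetric, only the remainders contribute to the derivative of $(R_s^nf_s,g_s)$. They carry a factor $s^{J-n-1}T^n\le T^n$. Integrating from $s=1$ to $s=0$ we get
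\begin{equation}\label{regdata}
|(R(z)^nf,g)|\lesssim T^n\sum_{j,j'\le J+1}\|Z^jf\|\,\|Z^{j'}g\|.
\end{equation}

\step Let $k=J+1$ and $r=T\la\ge\max(1,\la^{-1})$. We denote by $\|K\|_w$ the norm of $\jp{x/r}^{-k}K\jp{x/r}^{-k}$. Let $S=e^{\eta^2\Delta/\la^2}$, with $\eta\in\,]0,1]$. By \eqref{adm1} we have $Z^j=\sum_{|\beta|\le j}c_{j\beta}\partial^\beta$ with $|c_{j\beta}|\lesssim(\theta\jp x)^{|\beta|}\le(\jp{x/r}/\la)^{|\beta|}$. Thus \eqref{regdata} gives $\|SR(z)^mS\|_w\le C_\eta T^m$ for $m\le n$.

On the other hand, $1-S=-\int_0^{\eta^2/\la^2}\divg\nabla e^{s\Delta}\,ds$. Hence
\[
\|(x/r)^\beta(1-S)f\|_\la^*\lesssim\eta\la^{-1}\|\jp{x/r}^kf\|,\qquad|\beta|\le k .
\]
By Lemma \ref{lem-speed}, $K=R(-\la^2)(1-S)$ has norm $O(\eta\la^{-2})$ on $\jp{x/r}^{-k}L^2$. We have $R(z)(1-S)=K+(z+\la^2)R(z)K$. Let $M_m=\|R(z)^m\|_w$, which is finite. Writing $R^m=SR^mS+(1-S)R^m+SR^m(1-S)$, we obtain
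\[
M_m\le C_\eta T^m+C\eta(\la^{-2}M_{m-1}+M_m).
\]
We fix $\eta$ small and conclude by induction on $m$, since $\la^{-2}\le T$.
\end{proof}

\section{Intermediate and high frequency estimates}\label{sec-high}

We begin with the assumption \eqref{Q}.

\begin{proposition}\label{prop-Q}
Condition \eqref{Q} holds if \eqref{GCC} holds. It also holds if $\|\one_re^{-itH}\one_r\|\to0$ as $t\to+\infty$ for all $r$.
\end{proposition}

\begin{proof}
Let $v_n$ and $\tau_n$ be as in \eqref{Q}, with $\|v_n\|\le1$.

\step Assume \eqref{GCC}. We have $\|v_n\|_B\to0$, so $av_n\to0$ in $L^2$ and $(P-\tau_n)v_n\to0$ in $H^{-1}$. Let $h=\tau_n^{-1/2}$. After a cut-off in $h^2P$, which changes $v_n$ by $o(1)$ in $L^2$, we have $\|(h^2P-1)v_n\|=o(h)$. Any semiclassical defect measure of $(v_n)$ is then finite, invariant under the flow, and supported in $p^{-1}(\{1\})\cap\{a=0\}$ (see \cite[Chapter 5]{Zw}). By Poincar\'e's theorem, almost every point is recurrent in both directions of time. A recurrent trajectory is bounded, because $|x(t)|^2$ is uniformly convex in $t$ as long as $|x(t)|$ is large. By \eqref{GCC} the measure vanishes, so $v_n\to0$ in $L^2_{\rm loc}$.

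\step Assume now that $\varphi(t)=\|\one_re^{-itH}\one_r\|\to0$. Let $f=\one_r\bar v_n$ and $y(t)=\int_0^te^{-is(H-\tau_n)}f\,ds$. By dissipativity,
\[
\|y(t)\|^2\le2\int_0^t|\jp{y(s),f}|\,ds\le2t\int_0^t\varphi .
\]
For fixed $t$ we have $t\|\one_rv_n\|^2=(v_n,y(t))+o(1)$. Hence $\limsup\|\one_rv_n\|^4\le\frac2t\int_0^t\varphi$, and we let $t\to+\infty$.
\end{proof}

\begin{proposition}\label{prop-mourre}
Inequality \eqref{mourre} holds uniformly for $z\in\C_+$ with $\la\le1$ and for $a$ in a bounded subset of $S^0$. If $a$ is fixed and \eqref{Q} holds, it holds uniformly for $z\in\C_+$.
\end{proposition}

\begin{proof}
Otherwise there exist $z_n$, $u_n$ (and $a_n$, in the first case) such that, with $g_n=(H-z_n)u_n$,
\[
\|u_n\|_{\la_n}=1,\qquad\jp{\la_n}^2\|g_n\|_{\la_n}^*\to0,\qquad\limsup\,\jp{P_1u_n,u_n}\le0.
\]
By \eqref{en2} we have $\|\nabla u_n\|\gtrsim1$. For some $r_0$ we have $\jp{P_1u,u}\ge\|\nabla u\|^2-C\|\one_{r_0}\nabla u\|^2$. So we reach a contradiction if $\nabla u_n\to0$ in $L^2_{\rm loc}$ along a subsequence. By \eqref{en1} and \eqref{en3}, $\|(P-\tau_n)u_n\|_{\la_n}^*\to0$. Testing against $\chi^2u_n$ with $\chi\in C_0^\infty$, we see that it is enough to prove that $\jp{\la_n}u_n\to0$ in $L^2_{\rm loc}$.

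Suppose that $\la_n$ is bounded. We may assume that $\tau_n\to\tau$, and that $u_n\to u$ weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. Then $Pu=\tau u$, and $u\in H^1$ if $\tau\ne0$. If $\tau\le0$ this gives $u=0$. The same is true if $\tau>0$, since $P$ has no positive eigenvalue \cite{KT}.

Suppose that $\la_n\to+\infty$, and set $v_n=\la_n\big(u_n-R(-\la_n^2)g_n\big)$. Then $v_n-\la_nu_n\to0$ in $L^2$ and
\[
\|(H-z_n)v_n\|=\la_n|z_n+\la_n^2|\,\|R(-\la_n^2)g_n\|\lesssim\la_n^2\|g_n\|_{\la_n}^*\to0.
\]
It follows that $\max(\Im z_n,-\tau_n)\|v_n\|\to0$. If $\tau_n\le\la_n^2/2$ this gives $v_n\to0$. Otherwise $\tau_n\to+\infty$ and $(H-\tau_n)v_n\to0$, and we apply \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-high}]
We take $X=\theta x$, with $\theta=c/(T\la^2)$ and $\sigma=\theta^{1/2}$. Then $\sigma\jp\la\le\sigma_0$ if $c$ is small. Up to the factor $\theta^j$, $\ad^jP$ has the form $-\divg G_j\nabla$ with $G_j\in S^0$. Up to the same factor, $\ad^jB$ is a linear combination of operators $a_{j_1}m_{j_2}(D)a_{j_3}$ with $j_1+j_2+j_3=j$, where $a_l=(x\cdot\nabla)^la$ and $m_l=(\xi\cdot\nabla_\xi)^l\jp\xi^\alpha$.

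If $\la\ge1$, or if $a\in S^{-1}$ (by the Hardy inequality), we have $\|a_lu\|_{H^1}\lesssim\|u\|_\la\le\theta^{-1/2}\Nc(u)$. For $j\ge2$ we obtain \eqref{adm2} with the factor $\theta^{j-1}\le\sigma^j$. For $j=1$ we have $j_1=0$ or $j_3=0$, so
\[
|\jp{(\ad B)u,v}|\lesssim\theta\big(\|u\|_B\|v\|_\la+\|u\|_\la\|v\|_B\big)\lesssim\sigma\Nc(u)\Nc(v).
\]
Thus $X$ is admissible, and Theorem \ref{th-comm} applies.
\end{proof}

\section{Low frequency estimates}\label{sec-low}

\subsection{Estimates in the elliptic region}

The factor $t^{-d/2}$ will come from the operator $E_\la=\la^2R(-\la^2)$. We study it with weights modeled on the Green function.

\begin{lemma}\label{lem-weight}
Let $C_0\ge1$. There exists $r_*\ge1$ such that the following holds for $r\ge r_*$ and $\la>0$. Let $y=\jp{x/r}$, and let $w>0$ be a smooth bounded function with
\[
|\nabla w|\le C_0\frac{|x|}{(ry)^2}\,w,\qquad V:=-\Delta w+\la^2w\ge\frac w{C_0r^2y^{2+\rho}} .
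\]
Then for $u\in H^2$
\[
Q:=\int w|\nabla u|^2+(V+\la^2w)|u|^2\lesssim\int w|u|\,|(H+\la^2)u| .
\]
\end{lemma}

\begin{proof}
Let $w_1=w/(ry)$. We bound from below
\[
\Re\jp{(H+\la^2)u,wu}-\Im\jp{(H+\la^2)u,w_1u}.
\]
The contribution of $P+\la^2$ is
\[
\int wG\nabla u\cdot\nabla\bar u+\tfrac12(V+\la^2w)|u|^2+\Re\int\bar u\,(G-I)\nabla u\cdot\nabla w-\Im\int\bar u\,G\nabla u\cdot\nabla w_1 .
\]
Since $|G-I||\nabla w|+|\nabla w_1|\lesssim w(ry)^{-1-\rho}$, the last two terms are $O(r^{-\rho}Q)$.

We write $\jp D^\alpha=1-\divg m(D)\nabla$, with $m(\xi)=(\jp\xi^\alpha-1)/|\xi|^2$. This symbol is equal to $1$ or has negative order. So $m(D)$ is the convolution with a finite measure having moments of all orders. With $v=au$, the contribution of $-iB$ is
\[
\int w_1|v|^2+\Im\jp{m(D)\nabla v,\nabla(wv)}+\Re\jp{m(D)\nabla v,\nabla(w_1v)} .
\]
We have $|\nabla w|+|\nabla w_1|\lesssim w_1$. For some $M$ we also have $w_1(x)\lesssim\jp{x-x'}^Mw_1(x')$, and hence $|w(x)-w(x')|\lesssim\jp{x-x'}^{M+1}\sqrt{w_1(x)w_1(x')}$. The term $\Im\jp{m(D)\nabla v,w\nabla v}$ only involves $[w,m(D)]$. The contribution of $-iB$ is therefore at least
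\[
\|\sqrt{w_1}v\|^2-C\|\sqrt{w_1}\nabla v\|\big(\|\sqrt{w_1}\nabla v\|+\|\sqrt{w_1}v\|\big)\ge-C\int w_1\Big(|\nabla u|^2+\frac{|u|^2}{\jp x^2}\Big).
\]
The last integral is $O(Q/r)$. Indeed, for $|x|\le r$ we use the Hardy inequality in $\{|x|\le2r\}$, and for $|x|\ge r$ we have $w_1\jp x^{-2}\lesssim V/r$. It remains to take $r_*$ large.
\end{proof}

\begin{proposition}\label{prop-ell}
Let $k\in\N$, $j\ge1$ and $s\in\,]0,d-2[$. For $r\ge1$ and $0<\la\le1/r$ we have
\begin{gather}
\|\jp{\la x}^kE_\la^{d-1}\one_r\|\lesssim(r\la)^{\frac d2},\qquad\|\jp x^{\frac d2-1}E_\la^j\one_r\|\lesssim r^{\frac d2}\la,\label{ell1}\\
\|\jp x^{-\frac s2}\nabla u\|+\|\jp x^{-\frac s2-1}u\|\lesssim\|\jp x^{1-\frac s2}(H+\la^2)u\|.\label{ell2}
\end{gather}
\end{proposition}

\begin{proof}
For $y=\jp{x/r'}$ we have
\[
-r'^2\Delta y^{-s}=s(d-2-s)y^{-s-2}+s(s+2)y^{-s-4}.
\]
Let $w_0$ be either $y^{-s}$ with $0<s<d-2$, or $y^{2-d}-c_1y^{2-d-\rho}$ with $c_1>0$ small. Then $-\Delta w_0\gtrsim r'^{-2}y^{-2-\rho}w_0$, and in the first case $-\Delta w_0\gtrsim r'^{-2}y^{-2}w_0$. Let $q=\jp{c\la x}^{-k}$ and $w=w_0q^2$, with $c\la r'\le1$. Then $\Delta w=q^2\Delta w_0+O(c^2\la^2w)$. For $c$ small we have $V\ge-q^2\Delta w_0$, and the assumptions of Lemma \ref{lem-weight} hold with $C_0$ independent of $c$ and $r'$.

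The first weight with $r'=r_*$ and $k=0$ gives \eqref{ell2}. Now take $s=l+\frac12$, with $l\in\{0,\dots,d-3\}$, and use $\jp x^{-2}+\la^2\ge\jp x^{-1/2}\la^{3/2}$. We get
\[
\|\jp x^{-\frac{l+1}2}qE_\la f\|\lesssim\la^{\frac12}\|\jp x^{-\frac l2}qf\|,
\]
so that $\|\jp x^{1-\frac d2}qE_\la^{d-2}f\|\lesssim\la^{\frac d2-1}\|qf\|$.

For the second weight, the lemma gives $Q\lesssim\la^{-2}\int w|(H+\la^2)u|^2$. With $r'=r_*r$ this yields
\[
\|\one_rE_\la f\|\lesssim r^{\frac d2}\la\|\jp x^{1-\frac d2}qf\|.
\]
With $r'=r_*$ and $k=0$, it shows that $E_\la$ is uniformly bounded on $\jp x^{\frac d2-1}L^2$. We obtain \eqref{ell1} by composition and transposition.
\end{proof}

\subsection{A conjugate operator for a strong damping}\label{sec-strong}

In this paragraph we fix $\nu>0$ and an integer $N\ge3+1/\nu$. We assume that $\la\le1$, that $0<h\le\la^\nu$, and that $a$ lies in a bounded subset of $S^0$ with
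\[
\supp a\subset\{h\la\jp x\le1\}.
\]
All the estimates are uniform in $z$, $h$ and $a$. We set
\[
\kappa_k=h^{4^{k-N}}\quad(0\le k\le N),\qquad\kappa=\kappa_0,\qquad\sigma=\kappa^{\frac18},\qquad\theta=h/\sigma .
\]
Then $\sigma^{j_0}\le\theta\le\sigma^7$ with $j_0=8\cdot4^N$. Our aim is to construct an admissible vector field for these parameters.

We introduce a local frequency and a local length,
\[
\omega=\la+\frac1{h\jp x},\qquad\ell=\frac1\omega .
\]
For $p\in\R$ we have $|\partial^\gamma\omega^p|\lesssim\omega^p(h\omega)^{|\gamma|}$. The Hardy inequality gives $h^2\|\omega u\|\lesssim h\|u\|_\la\le\Nc(u)$. The normalized derivatives $a_\beta=\ell^{1+|\beta|}\partial^\beta a$ satisfy
\begin{equation}\label{abeta}
|a_\beta|\lesssim\ell h^{|\beta|}\le h^{3+|\beta|-N},\qquad|\ell^{|\gamma|}\partial^\gamma a_\beta|\lesssim\sum_{\gamma'\le\gamma}h^{|\gamma-\gamma'|}|a_{\beta+\gamma'}| .
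\end{equation}
Finally we set
\[
\psi=\Big(1+\sum_{|\beta|\le N}a_\beta^2\Big)^{\frac12},\qquad b=(1-\psi^{-2})^{\frac12}.
\]
We have $b\le1$ and $b\omega\lesssim1$. The first lemma says that $b\omega$ acts as an effective damping.

\begin{lemma}\label{lem-G}
For $u,\varphi\in H^1$ we have $\|b\omega u\|+\|b\nabla u\|\lesssim\Nc(u)$ and
\[
|\jp{(P-\tau)u,\varphi}|\lesssim\Nc(u)\big(\|\nabla\varphi\|+\|\omega\varphi\|\big).
\]
\end{lemma}

\begin{proof}
Let $c_\beta=a_\beta/\psi$. These functions are bounded, and $b^2=\sum_{|\beta|\le N}c_\beta^2$. By \eqref{abeta} we have $|\ell\nabla\psi|\lesssim\psi$, so $\ell\partial_jc_\beta=c_{\beta+e_j}+O(1)c_\beta$. We set
\[
n_k=\sum_{|\beta|=k}\|c_\beta\omega u\|,\qquad m_k=\sum_{|\beta|=k}\|c_\beta\nabla u\|,\qquad\Nc=\Nc(u).
\]
We test $(P-\tau)u$ against $c_\beta^2u$. Since $\|c_\beta^2u\|_\la\lesssim m_k+n_k+\|au\|$ and $|\tau|\le\omega^2$, we get
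\[
m_k\lesssim n_k+n_{k+1}+\Nc .
\]
For $|\beta|=k$, an integration by parts gives
\[
\|c_{\beta+e_j}\omega u\|^2=-\int c_\beta\,\partial_j\big(c_{\beta+e_j}\omega|u|^2\big)+O(n_kn_{k+1})\lesssim n_k(n_{k+1}+n_{k+2}+m_{k+1}).
\]
Let $\bar n=\Nc+\max_{k\le N+1}n_k$. We have shown that $n_{k+1}^2\lesssim n_k\bar n$ for $k<N$. Since $n_0\le\|au\|\le\Nc$, it follows that $n_k\lesssim(\Nc/\bar n)^{2^{-k}}\bar n$ for $k\le N$. Moreover $n_{N+1}\lesssim h^2\|\omega u\|\lesssim\Nc$. Hence $\bar n\lesssim\Nc$, and the first estimate follows.

For the second one we write $\varphi=\psi^{-2}\varphi+b^2\varphi$. As $|a|\le\omega\psi$, we have $\|\psi^{-2}\varphi\|_\la\lesssim\|\nabla\varphi\|+\|\omega\varphi\|$, which deals with the first term. For $b^2\varphi$ we use the first estimate and the bound $|\nabla b^2|\lesssim b\omega$.
\end{proof}

We say that a function $c$ (depending on the parameters) is \emph{slow} if $|\partial^\gamma c|\le C_\gamma(\kappa\omega)^{|\gamma|}$ for all $\gamma$. Bounded families of $S^0$ are slow. We say that $q$ is \emph{tame} if it is real and $q/(\kappa\omega)$ is slow. The second lemma gains a power of $\kappa$ for each derivative of a tame function. It uses the propagation, through the spectral theorem.

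\begin{lemma}\label{lem-S}
If $q$ is tame, then $\|\ell(\nabla q)u\|\lesssim\kappa^{\frac14}\big(\|qu\|+\Nc(u)\big)$ for $u\in H^1$.
\end{lemma}

\begin{proof}
Let $\Pc=\ell(P-\tau)\ell$, which is self-adjoint on $H^2$. An operator is said to be of type $m$ if it has the form $\sum_{|\beta|\le m}p_\beta\ell^{|\beta|}\partial^\beta$ with slow coefficients. Then $\Pc$ is of type $2$, and its commutator with an operator of type $m$ is $\kappa$ times an operator of type $m+1$. Interior elliptic regularity on the balls with center $x$ and radius $\ell(x)$ gives
\begin{equation}\label{reg}
\sum_{|\beta|\le2m}\|\ell^{|\beta|}\partial^\beta v\|\lesssim\|\Pc^mv\|+\|v\| .
\end{equation}

Let $c=q/(\kappa\omega)$, $v=\omega u$ and $\Nc=\Nc(u)$. We have $\Pc v=\ell(P-\tau)u$. By Lemma \ref{lem-G} and \eqref{reg}, $\|\jp\Pc^{-1}\Pc v\|\lesssim\Nc$. So the spectral projection $v'=\one_{[-\kappa,\kappa]}(\Pc)v$ satisfies
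\[
\|v-v'\|\lesssim\Nc/\kappa,\qquad\|\Pc v'\|\lesssim\Nc .
\]
Commuting $\Pc^m$ with $c$ and using \eqref{reg}, we get $\|\Pc^m(cv')\|\lesssim\kappa^m\|v\|$ for each $m$. We choose $m$ such that $\kappa^{m/2}\le h^2$. Since $|s|\le\kappa^{\frac12}+\kappa^{\frac{1-m}2}|s|^m$ for $s\in\R$, we obtain
\[
\|\Pc(cv')\|\lesssim\kappa^{\frac12}\|cv'\|+\Nc .
\]
Now we use the identity
\[
\int\ell^2\,G\nabla c\cdot\nabla c\;|v'|^2=\jp{\Pc(cv'),cv'}-\Re\jp{c\,\Pc v',cv'} .
\]
It gives $\|\ell(\nabla c)v'\|\lesssim\kappa^{\frac14}\|cv'\|+\kappa^{-\frac14}\Nc$. Since $|\ell\nabla c|\lesssim\kappa$, we deduce
\[
\|\ell(\nabla c)v\|\lesssim\kappa^{\frac14}\|cv\|+\kappa^{-\frac34}\Nc .
\]
We conclude because $qu=\kappa cv$ and $\ell(\nabla q)u=\kappa\ell(\nabla c)v+O(h)qu$.
\end{proof}

Let $\chi_0\in C_0^\infty(]-2,2[,[0,1])$ be equal to $1$ on $[-1,1]$. We define
\[
\chi=\prod_{|\beta|<N}\chi_0\Big(\frac{a_\beta}{\kappa_{|\beta|}}\Big),\qquad X=\theta\chi x .
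\]

\begin{proposition}\label{prop-adm}
The vector field $X$ is admissible.
\end{proposition}

\begin{proof}
Let $\Cc$ be the class of functions $c$ supported in $\supp a$ such that $|\partial^\gamma c|\le C_\gamma b^2(\kappa\omega)^{|\gamma|}$ for all $\gamma$. Its elements are slow, and it is stable under multiplication by slow functions.

\step Let $|\beta|=k<N$. We have $\kappa_{k+j}=\kappa_k^{4^j}\le\kappa_k^{1+3j}$ for $k+j\le N$, and $\kappa_N=h\le\kappa_k^3$. With \eqref{abeta} we get, on $\supp\chi$ and for all $\gamma$,
\begin{equation}\label{onchi}
|a_{\beta+\gamma}|\lesssim\kappa_k^{1+3|\gamma|}.
\end{equation}
On $\supp\chi$, a derivative of order $j\ge1$ of $\chi_0(a_\beta/\kappa_k)$ is therefore of size $(\kappa_k^3\omega)^j\le\kappa_k^2(\kappa\omega)^j$. It vanishes unless $|a_\beta|\ge\kappa_k$, in which case $\kappa_k\lesssim b$. Moreover $b\gtrsim\kappa_{N-1}=h^{1/4}$ wherever $\chi\ne1$. Hence $\chi$ is slow and
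\[
\ell\nabla\chi\in\kappa\,\Cc,\qquad\chi-1\in h^{-\frac12}\Cc .
\]
On $\supp a$ we have $\theta x=\sigma^{-1}\ell\,(h\omega x)$, and $h\omega x$ satisfies there the estimates of a slow function. In particular $\kappa\omega\lesssim(\theta\jp x)^{-1}$ on $\supp a$, which gives \eqref{adm1}.

Let $Y=X-\theta x$. Since $\kappa/\sigma=\sigma^7$ and $\theta h^{-1/2}\le\sigma^7$, we have
\[
\nabla Y\in\sigma^7\Cc,\qquad Y\cdot\nabla g\in\sigma^7\Cc\quad(g\in S^0),\qquad X\cdot\nabla:\omega^p\Cc\to\sigma^7\omega^p\Cc .
\]
By induction we obtain, for $g\in S^0$ and $j\ge1$,
\begin{equation}\label{Xg}
(X\cdot\nabla)^jg-\theta^j(x\cdot\nabla)^jg\in\sigma^{7j}\Cc .
\end{equation}

\step We turn to the commutators with $P$. We have $\ad g=-X\cdot\nabla g$ for a function $g$, and
\[
\ad\partial_i-\theta\partial_i=\sum_l(\partial_iY_l)\partial_l+\tfrac12(\partial_i\divg Y)=\sum_l\partial_l\circ(\partial_iY_l)-\tfrac12(\partial_i\divg Y).
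\]
By induction on $j\ge1$ this gives
\begin{equation}\label{adP}
\ad^jP=-\theta^j\divg G_j\nabla+\sum_{|\beta|,|\beta'|\le1}\partial^\beta c_{j\beta\beta'}\partial^{\beta'},\qquad c_{j\beta\beta'}\in\sigma^{7j}\omega^{2-|\beta|-|\beta'|}\Cc,
\end{equation}
where $G_j\in S^0$ and $-\divg G_1\nabla=P_1$. By Lemma \ref{lem-G}, the form defined by the sum is $O(\sigma^{7j}\Nc(u)\Nc(v))$. For $j\ge2$, the form defined by the first term is $O(\theta^{j-1}\Nc(u)\Nc(v))$. So $P$ satisfies \eqref{adm2}.

\step Let $A=1-\Delta$. We apply \eqref{adP} with $G=I$. Since $b\le1$ and $b\omega\lesssim1$, we see that $\ad^jA$ is of size $\sigma^{7j}$ from $H^1$ to $H^{-1}$. We claim that
\begin{equation}\label{adA}
|\jp{(\ad^jA^{\alpha/2})u,v}|\lesssim\sigma^{7j}\|u\|_{H^{\alpha/2}}\|v\|_{H^{\alpha/2}} .
\end{equation}
We may assume that $p=\alpha/2\in\,]0,1[$. Then $A^p=c_p\int_0^\infty s^{p-1}\big(1-s(A+s)^{-1}\big)ds$. The resolvents $(A+s)^{-1}$ are uniformly bounded from $H^{-1}$ to $H^1$. So the left-hand side of \eqref{adA} is at most
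\[
C\sigma^{7j}\int_0^\infty s^p\|A^{\frac12}(A+s)^{-1}u\|\,\|A^{\frac12}(A+s)^{-1}v\|\,ds .
\]
The claim follows from the Cauchy--Schwarz inequality and the spectral theorem.

\step Let $a^{(j)}=(X\cdot\nabla)^ja$. By \eqref{onchi} with $\beta=0$, the functions $\chi a$ and $\sigma^{-7j}a^{(j)}$, $j\ge1$, are tame. We write $\chi\nabla a=\nabla(\chi a)-a\nabla\chi$ and apply Lemma \ref{lem-S}, recalling that $\kappa^{1/4}=\sigma^2$. This gives
\[
\|a^{(1)}u\|\lesssim\sigma^{-1}\|\ell\chi(\nabla a)u\|\lesssim\sigma\Nc(u).
\]
The same lemma gives $\|a^{(j+1)}u\|\lesssim\sigma\big(\|a^{(j)}u\|+\sigma^{7j}\Nc(u)\big)$ for $j\ge1$. On the other hand, by \eqref{Xg},
\[
\|\nabla(a^{(j)}u)\|\lesssim\theta^j\|\nabla u\|+\sigma^{7j}\big(\|b\nabla u\|+\|b\omega u\|\big)\lesssim\sigma^j\Nc(u),\qquad j\ge1.
\]
Hence $\|a^{(j)}u\|_{H^{\alpha/2}}\lesssim\sigma^j\Nc(u)$ for all $j\ge0$. By \eqref{adA} and the Leibniz rule, we get $|\jp{(\ad^jB)u,v}|\lesssim\sigma^j\Nc(u)\Nc(v)$. This completes the proof of \eqref{adm2}.
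\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
Since $\|R(z)\|\le t$, we may assume that $t$ is large. Let $\nu=4\e$, let $N$ be as above, and set
\[
\e'=\e\,4^{-N}/8,\qquad h=t^{-1-\e'}\la^{-2}.
\]
Then $t^{-2}\le h\le t^{-2\e}\le\la^\nu$. Hence $t^{-\e}\le\sigma\le t^{-2\e'}$, and $T=1/(\theta\la^2)=\sigma t^{1+\e'}$ belongs to $[t^{1-\e},t^{1-\e'}]$.

Let $\varphi(x)=\chi_0(4h\la|x|)$. We denote by $\tilde R(z)$ the resolvent corresponding to $\varphi a$ instead of $a$. By Propositions \ref{prop-mourre} and \ref{prop-adm} and Theorem \ref{th-comm}, we have $\|\one_r\tilde R(z)^n\one_r\|\lesssim T^n\le t^{n(1-\e')}$. It remains to estimate
\[
R(z)^n-\tilde R(z)^n=i\sum_{j=1}^nR(z)^{n+1-j}\big((1-\varphi)B+\varphi B(1-\varphi)\big)\tilde R(z)^j .
\]
We apply Lemma \ref{lem-speed} with time scale $t$. For every $k$, it shows that $\jp{x/(t\la)}^kR(z)^j\one_r$ is of size $t^j$ from $L^2$ to $H^1$, and the same holds for $\tilde R(z)$. On the support of $1-\varphi$ we have $|x|\gtrsim t^{1+\e'}\la$. So the difference, cut off by $\one_r$ on both sides, is $O(t^{n+1-k\e'})$ for every $k$.
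\end{proof}

\section{Local energy decay}\label{sec-decay}

In this section we assume \eqref{Q}. Let $t\ge1$. By transposition we may assume that $1\le r_1\le r_2$. We may also assume that $r_1r_2\le t$, since $e^{-itH}$ is a contraction. Let $f=\one_{r_1}f$ and $g=\one_{r_2}g$ have norm $1$. For $\mu>0$ we set
\[
\Gamma(\mu)=\min(1,r_1\mu)^{\frac d2}\min(1,r_2\mu)^{\frac d2},\qquad T_\mu=\frac1{\mu^2}+\frac{r_2}\mu .
\]
All the integrals in $\tau$ below are taken on the line $z=\tau+i/t$. We avoid any loss of derivatives by applying Plancherel's theorem to the two outer resolvents, as in the proof of the Gearhart--Pr\"uss theorem.

\begin{proposition}\label{prop-int}
Let $n\ge2d$ and $\mu\le r_2$. If $\mu\ge1$ or $a\in S^{-1}$, then
\[
\int_{\mu\le\la\le2\mu}|(R(z)^{n+1}f,g)|\,d\tau\lesssim T_\mu^n\,\Gamma(\mu).
\]
For any $a\in S^0$ we have $\int_{\la\ge r_2}|(R(z)^{n+1}f,g)|\,d\tau\lesssim1$.
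\end{proposition}

\begin{proof}
Let $T=T_\mu$, $r=T\mu$ and $\zeta=z+i/T$. The resolvent identity gives
\[
R(z)=R(\zeta)\big(1-iT^{-1}R(z)\big)=E_\mu\big(\mu^{-2}+(1+z\mu^{-2})R(z)\big).
\]
Using the first expression twice and the second $2d-2$ times, we write
\[
R(z)^{n+1}=E_\mu^{d-1}R(\zeta)\,\Pi\,R(\zeta)E_\mu^{d-1},
\]
where $\Pi$ is a polynomial in $R(z)$. By Theorem \ref{th-high}, we have $\|\jp{x/r}^{-k}\Pi\jp{x/r}^{-k}\|\lesssim T^{n-1}$ for some $k$.

Let $\tilde f=E_\mu^{d-1}f$. We have
\begin{equation}\label{Ef}
\|\jp{x/r}^k\tilde f\|\lesssim\min(1,r_1\mu)^{\frac d2},
\end{equation}
by \eqref{ell1} if $r_1\mu\le1$ and by Lemma \ref{lem-speed} otherwise. By Lemma \ref{lem-speed} and \eqref{en2},
\[
\|\jp{x/r}^kR(\zeta)\tilde f\|\lesssim\sum_{|\beta|\le k}\|R(\zeta)(x/r)^\beta\tilde f\|+\mu^{-2}\|\jp{x/r}^k\tilde f\| .
\]
Since $e^{-isH}$ is a contraction, Plancherel's theorem gives $\int\|R(\zeta)v\|^2d\tau\le\pi T\|v\|^2$. Therefore
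\[
\int_{\mu\le\la\le2\mu}\|\jp{x/r}^kR(\zeta)\tilde f\|^2\,d\tau\lesssim T\min(1,r_1\mu)^d .
\]
We treat $g$ similarly and conclude with the Cauchy--Schwarz inequality.

For $\la\ge r_2$ we take $T=1$, $r=\la$ and $\zeta=z+i$, and we do not insert $E_\mu$. We have
\[
\|\jp{x/\la}^kR(\zeta)f\|\lesssim\sum_{|\beta|\le k}\|R(\zeta)(x/r_2)^\beta f\|+\la^{-2}.
\]
The right-hand side is uniformly bounded in $L^2(\{\la\ge r_2\},d\tau)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
The converse statement is contained in Proposition \ref{prop-Q}. Let $n\ge2d$ and $F(s)=s^n(e^{-isH}f,g)$. By Fourier inversion, for $s>0$,
\begin{equation}\label{inv}
F(s)=c_n\int e^{-isz}(R(z)^{n+1}f,g)\,d\tau,\qquad c_n=\frac{n!\,(-i)^{n+1}}{2\pi}.
\end{equation}
Let $\la_0=\max(t^{-1/2},r_2/t)$. Then $r_1\la_0\le1$ and $\Gamma(\la_0)\le(r_1r_2/t)^{d/2}$.

\step We first separate the lowest frequencies. Let $\varphi\in C_0^\infty(]-\frac12,\frac12[)$ have integral $1$ and vanishing moments of orders $1,\dots,n-1$. For $\la_*\ge\la_0$ we set
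\[
K=\int\la_*^2\,\varphi\big(\la_*^2(t-s)\big)\,s^ne^{-isH}\,ds .
\]
Integrations by parts give $\|H^jK\|\lesssim\la_*^{2j}t^n$ for all $j$. Hence $K=E_{\la_*}^{d-1}K'E_{\la_*}^{d-1}$ with $\|K'\|\lesssim t^n$. By \eqref{ell1} we get $|(Kf,g)|\lesssim t^n\Gamma(\la_*)$. By \eqref{inv}, the difference $F(t)-(Kf,g)$ is given by the same integral as $F(t)$, with the additional factor $1-\int e^{isz/\la_*^2}\varphi(s)\,ds$. Since $\Im z\le\la_*^2$, we obtain
\begin{equation}\label{split}
|(e^{-itH}f,g)|\lesssim\Gamma(\la_*)+t^{-n}\int\min\Big(1,\frac\la{\la_*}\Big)^{2n}|(R(z)^{n+1}f,g)|\,d\tau .
\end{equation}
By Proposition \ref{prop-int}, the region $\la\ge r_2$ contributes $O(t^{-n})$.

\step Assume that $a\in S^{-1}$. We take $n=2d$ and $\la_*=\la_0$, and we split the rest of the integral into dyadic pieces $\mu\le\la\le2\mu$. We have $T_\mu/t\le(\la_0/\mu)^2+\la_0/\mu$. If $\mu\ge\la_0$, the piece contributes at most
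\[
C(\la_0/\mu)^n\Gamma(\mu)\le C(\la_0/\mu)^d\,\Gamma(\la_0).
\]
If $\mu\le\la_0$, it contributes at most $C\Gamma(\mu)\le C(\mu/\la_0)^{d/2}\Gamma(\la_0)$, because $r_1\la_0\le1$. Summing over $\mu$ we get (i).

\step Now let $a\in S^0$ and $\e\in\,]0,\frac12[$. We take $\la_*=t^{2\e}\la_0$, so that $\Gamma(\la_*)\le t^{2d\e}\Gamma(\la_0)$. There remain three regions in \eqref{split}.

For $\la\le t^\e\la_0$ we use $\|R(z)\|\le t$, and the contribution is $O(t^{1+2\e-2n\e})$.

For $t^\e\la_0\le\la\le1$ we have $\la\ge t^{-1/2+\e}$ and $r_2\le t^{1-\e}\la$. By Theorem \ref{th-low}, the contribution is $O(t^{1-n\e'})$.

For $\max(1,t^\e\la_0)\le\la\le r_2$ there are $O(\ln(2t))$ dyadic pieces, on which $T_\mu\lesssim t^{1-\e}$. By Proposition \ref{prop-int}, the contribution is $O(t^{1-n\e})$.

For $n$ large all these terms are $O(t^{-d/2})$. Since $\e$ is arbitrary, this proves (ii).
\end{proof}

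\begin{proof}[Proof of Corollary \ref{cor}]
We split $\R^d$ into the regions $\jp x\simeq2^j$, $j\in\N$. In case (i), the block $(j,j')$ of $\jp x^{-\delta}e^{-itH}\jp x^{-\delta}$ has norm at most $C2^{-\delta m}\min(1,2^m/t)^{d/2}$, where $m=j+j'$. The sum of these quantities over $m\in\N$ is $O(t^{-\min(\delta,d/2)})$, and Schur's test applies. Case (ii) is identical.
\end{proof}

\section{Optimality of the decay}\label{sec-opt}

\subsection{The profile for a short-range damping}

\begin{proof}[Proof of Theorem \ref{th-profile}]
\step Let $0<\eta<\min(\frac12,\rho)$ and $s=d-2-2\eta$. Since $B1\in S^{-2-2\rho}$, we have $\jp x^{1-s/2}B1\in L^2$. By \eqref{ell2}, $iR(-\la^2)\one_{1/\la}B1$ has a weak limit point $\phi-1$ as $\la\to0$. It satisfies
\[
H\phi=0,\qquad\jp x^{\eta-\frac d2}(\phi-1)\in L^2,\qquad\jp x^{1+\eta-\frac d2}\nabla\phi\in L^2 .
\]

\step For $\mu\to0$ and $j\ge1$ we set $u_j^\mu(x)=\mu^{-d}(E_\mu^jf)(x/\mu)$. By \eqref{ell1} we have $\|\jp x^{\frac d2-1}E_\mu^jf\|\lesssim\mu$, so $|x|^{\frac d2-1}u_j^\mu$ is bounded in $L^2$. Along a subsequence, let $u_j$ be the corresponding weak limits.

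Let $F\in C_0^\infty(\R^d)$ be constant near $0$, and let $F_\mu=F(\mu\,\cdot)$. Then
\[
(H+\mu^2)(\phi F_\mu)=\mu^2\big((1-\Delta)F\big)_\mu+e_\mu,\qquad\|\jp x^{1-\frac d2}e_\mu\|=O(\mu^{1+\eta}).
\]
Indeed, $\|\jp x^{1-\frac d2}(\phi-1)F_\mu\|\lesssim\mu^{\eta-1}$. The function $[P,F_\mu]\phi$ is supported where $|x|\simeq1/\mu$, and there we use the decay of $G-I$, $\phi-1$ and $\nabla\phi$. Finally $\mu^{-2}(F_\mu-F(0))$ is bounded in $S^2$, so $\|\jp x^{1-\frac d2}[B,F_\mu]\phi\|\lesssim\mu^2$ by pseudo-differential calculus.

Pairing this identity with $\mu^{-2}E_\mu^jf$ and letting $\mu\to0$, we get
\[
(u_1,(1-\Delta)F)=(f,\phi)F(0),\qquad(u_j,(1-\Delta)F)=(u_{j-1},F)\quad(j\ge2).
\]
These identities extend to all $F\in C_0^\infty$. To see this, subtract $\chi_0(|x|/\e)(F-F(0))$ from $F$ and note that the Laplacian of this function tends weakly to $0$ in $|x|^{\frac d2-1}L^2$. Hence $u_j=(f,\phi)(1-\Delta)^{-j}\delta_0$, and the whole family converges. For $j\ge d$, $u_j^\mu$ is bounded in $H^1\cap\jp x^{-1}L^2$ by \eqref{ell1} and Lemma \ref{lem-speed}, so the convergence holds in $L^2$. The same applies to $g$. Thus for $j\ge2d$
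\begin{equation}\label{limE}
\mu^{-d}(E_\mu^jf,g)\to(f,\phi)(g,\phi)\,(2\pi)^{-d}\int\jp\xi^{-2j}d\xi .
\end{equation}

\step Let $n=2d$ and $\Psi_\mu(\zeta)=\mu^{2n+2-d}(R(\mu^2\zeta)^{n+1}f,g)$. By the resolvent identity and \eqref{ell1}, these holomorphic functions are locally bounded on $\{\Im\zeta>0\}\cup\{\Re\zeta<0\}$, uniformly in $\mu$. By \eqref{limE}, all their Taylor coefficients at $-1$ converge. By Vitali's theorem, $\Psi_\mu$ converges locally uniformly to $(f,\phi)(g,\phi)\Psi$, where $\Psi$ does not depend on $H$. With $\mu=t^{-1/2}$, \eqref{inv} reads
\[
t^{\frac d2}(e^{-itH}f,g)=c_n\int_{\Im\zeta=1}e^{-i\zeta}\Psi_\mu(\zeta)\,d\zeta .
\]
By Proposition \ref{prop-int}, the region $|\zeta|\ge M$ contributes $O(M^{-d/2}+t^{-d})$. So we can pass to the limit. The constant which appears does not depend on $H$, and the free equation shows that it is $(4\pi i)^{-d/2}$.
\end{proof}

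\subsection{Reflection by a long-range damping}

A thin absorbing shell of large radius behaves like a Dirichlet sphere. We use a sequence of such shells.

\begin{proof}[Proof of Theorem \ref{th-loss}]
For $r$ large we define $\eta=\eta(r)$ by $\eta^{-1}=\Lambda(r^3)\ln L(r)$. Then $\eta\to0$ and $\eta^{-k}\le C_kL(r)\le C_kr$ for all $k$. Let $w\in C_0^\infty(]0,1[)$ be non-negative and non-zero, and let
\[
a_r(x)=\frac1{\eta^2r}\,w\Big(\frac{|x|-r}{\eta^2r}\Big).
\]
If $r_{k+1}\ge3r_k$, then $\sum_ka_{r_k}$ satisfies the required symbol estimates. We write $H_a=-\Delta-ia^2$ and $f=\one_1$. Let $a_*\in C_0^\infty$ be radial and equal to $0$ for $|x|\le1$. We claim that for $r$ large
\begin{equation}\label{claim}
M_r:=\sup_{0<t\le r^3}t^{\frac d2}\big|\big((e^{-itH_{a_*+a_r}}-e^{-itH_{a_*}})f,f\big)\big|\ge c\,\eta^{-\frac d2},
\end{equation}
where $c>0$ depends on $a_*$ but not on $r$.

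\step For $z\in\C_+$, let $J_z$ be the radial solution of $(\Delta+z)J_z=0$ with $J_z(0)=1$, and let $Y_z$ be the convolution kernel of $(-\Delta-z)^{-1}$. Let $\zeta_1$ be the first Dirichlet eigenvalue of the unit ball. It is a simple zero of $\zeta\mapsto J_\zeta(1)$. The function $\zeta\mapsto Y_\zeta(1)$ extends analytically near $\zeta_1$, and does not vanish there since the Wronskian is not zero. From now on $z=\zeta/r^2$, where $\zeta$ lies in the disc $|\zeta-\zeta_1-i\eta|\le\eta/2$.

Let $U$ be the radial solution of $(H_{a_r}-z)U=0$ on $\R^d\setminus\{0\}$ which is a non-zero multiple of $Y_z$ at infinity. The function $y(s)=U(r+\eta^2rs)$ satisfies $y''+iw^2y=O(\eta^2)(|y|+|y'|)$ on $[0,1]$. We normalize it by $y(1)=1$, and then $y'(1)=O(\eta^2)$. So $y$ converges in $C^1$ to the solution of $y_0''+iw^2y_0=0$ with $y_0(1)=1$ and $y_0'(1)=0$. Since $\Im(y_0'\bar y_0)(0)=\int w^2|y_0|^2>0$, we have $y_0'(0)\ne0$. Hence $U(r)=O(\eta^2)\,rU'(r)$. By scaling, $U$ is proportional to $Y_z+mJ_z$ for $|x|<r$, with
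\[
r^{d-2}m=-\frac{Y_\zeta(1)+O(\eta^2)}{J_\zeta(1)+O(\eta^2)}=\frac{c_1+o(1)}{\zeta-\zeta_1},\qquad c_1\neq0 .
\]
In particular $m\to0$.

\step Let $\phi_z$ be the radial solution of $(H_{a_*}-z)\phi_z=0$ with $\phi_z(0)=1$. For $|x|$ large we have $\phi_z=p(z)J_z+q(z)Y_z$, and the coefficients have limits $p_0$, $q_0$ as $z\to0$. We have $p_0\ne0$, since otherwise an integration by parts would give $\nabla\phi_0=0$ and then $\phi_0=0$. Moreover $(f,\phi_0)\ne0$, since $\phi_0=1$ on the unit ball.

By Green's formula, $(H_{a_*}-z)^{-1}f=p^{-1}(f,\phi_z)Y_z$ beyond the supports of $f$ and $a_*$. For $|x|<r$, the function $(H_{a_*+a_r}-z)^{-1}f$ differs from $(H_{a_*}-z)^{-1}f$ by a multiple of $\phi_z$. Beyond these supports it is proportional to $U$. This determines the multiple, and we find
\[
D(\zeta):=r^{d-2}\big(\big((H_{a_*+a_r}-z)^{-1}-(H_{a_*}-z)^{-1}\big)f,f\big)=\frac{r^{d-2}m\,(f,\phi_z)^2}{p\,(p-mq)}=\frac{c_2+o(1)}{\zeta-\zeta_1},
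\]
with $c_2\ne0$, uniformly on the disc. By Cauchy's formula, $|D^{(d)}(\zeta_1+i\eta)|\gtrsim\eta^{-d-1}$. On the other hand, writing the resolvents as Laplace transforms,
\[
|D^{(d)}(\zeta_1+i\eta)|\lesssim r^{-d-2}\Big(M_r\int_0^{r^3}t^{\frac d2}e^{-t\eta/r^2}dt+\int_{r^3}^\infty t^de^{-t\eta/r^2}dt\Big)\lesssim M_r\,\eta^{-\frac d2-1}+1 .
\]
This proves \eqref{claim}.

\step By Theorem \ref{th-main}(i), $t^{d/2}(e^{-itH_{a_*}}f,f)$ is bounded. Moreover $\eta^{-d/2}/\Lambda(r^3)\to+\infty$. We apply \eqref{claim} with $a_*=a_{r_1}+\dots+a_{r_{k-1}}$, and we choose inductively $r_k\ge3r_{k-1}$ and $t_k\le r_k^3$ such that
\[
t_k^{\frac d2}\,|(e^{-it_kH_{a_*+a_{r_k}}}f,f)|\ge k\Lambda(r_k^3)+1 .
\]
This forces $t_k\to+\infty$. Since $\|a_r\|_\infty\to0$, we can also require that $t_j^{1+d/2}\|a_{r_k}\|_\infty^2\|f\|^2\le1$ for all $j<k$. Let $a=\sum_ka_{r_k}$. By Duhamel's formula, the shells of index greater than $k$ change the left-hand side above by at most $1$. Hence $t_k^{d/2}|(e^{-it_kH_a}f,f)|\ge k\Lambda(t_k)$ for all $k$, and the theorem is proved.
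\end{proof}

\begin{thebibliography}{JMP84}

\bibitem[Aaf19]{Aa} M. Aafarani, \emph{Large time behavior of solutions to Schr\"odinger equation with complex-valued potential}, arXiv:1910.03681.

\bibitem[AK07]{AK} L. Aloui and M. Khenissi, \emph{Stabilization of Schr\"odinger equation in exterior domains}, ESAIM Control Optim. Calc. Var. 13 (2007), 570--579.

\bibitem[BH12]{BH} J.-F. Bony and D. H\"afner, \emph{Local energy decay for several evolution equations on asymptotically Euclidean manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 311--335.

\bibitem[Bou11]{Bo} J.-M. Bouclet, \emph{Low frequency estimates and local energy decay for asymptotically Euclidean Laplacians}, Comm. Partial Differential Equations 36 (2011).

\bibitem[BB21]{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021); arXiv:1810.01711.

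\bibitem[BuH07]{BuH} N. Burq and M. Hitrik, \emph{Energy decay for damped wave equations on partially rectangular domains}, Math. Res. Lett. 14 (2007).

\bibitem[JMP84]{JMP} A. Jensen, E. Mourre and P. Perry, \emph{Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984).

\bibitem[KR17]{KR} M. Khenissi and J. Royer, \emph{Local energy decay and smoothing effect for the damped Schr\"odinger equation}, Anal. PDE 10 (2017), no.~6. Statements are quoted from the 2015 preprint arXiv:1505.07200.

\bibitem[KT06]{KT} H. Koch and D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006).

\bibitem[Koh73]{Ko} J. J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973.

\bibitem[Mou81]{Mo} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

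\bibitem[OPT26]{OPT} S.-J. Oh, F. Pasqualotto and N. Tang, \emph{The good commutator approach to global asymptotics for the Schr\"odinger equation with variable coefficients}, arXiv:2608.00268.

\bibitem[Rau78]{Ra} J. Rauch, \emph{Local decay of scattering solutions to Schr\"odinger's equation}, Comm. Math. Phys. 61 (1978).

\bibitem[Roy10]{Ro1} J. Royer, \emph{Limiting absorption principle for the dissipative Helmholtz equation}, Comm. Partial Differential Equations 35 (2010).

\bibitem[Roy14]{Ro2} J. Royer, \emph{Mourre's method for a dissipative form perturbation}, arXiv:1411.7705.

\bibitem[Roy21]{Ro3} J. Royer, \emph{Low frequency asymptotics and local energy decay for the Schr\"odinger equation}, arXiv:2110.08081.

\bibitem[She95]{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995).

\bibitem[Tsu84]{Ts} Y. Tsutsumi, \emph{Local energy decay of solutions to the free Schr\"odinger equation in exterior domains}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

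\bibitem[Wan12]{Wa1} X. P. Wang, \emph{Time-decay of semigroups generated by dissipative Schr\"odinger operators}, J. Differential Equations 253 (2012).

\bibitem[Wan17]{Wa2} X. P. Wang, \emph{Gevrey estimates of the resolvent and sub-exponential time-decay of solutions}, arXiv:1704.04436.

\bibitem[Zwo12]{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
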